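\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\II}{\int_0^T\!\!\int_{\T^d}}

\title[Onsager's theorem for compressible flows]{Onsager's theorem for the compressible Euler equations with vacuum and no regularity assumption on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weak solutions with bounded density of the barotropic Euler system
\begin{equation*}
\begin{cases}
\pa_t\rho+\Div(\rho u)=0,\\
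\pa_t(\rho u)+\Div(\rho u\otimes u)+\na p(\rho)=0,
\end{cases}
\end{equation*}
in any space dimension, for a class of pressures that contains $\rho^\gamma$ for all $\gamma\ge1$. We prove that energy is locally conserved as soon as the velocity belongs to Onsager's class $L^3_tB^{1/3}_{3,c_0}$. No regularity is assumed on the density or on the momentum, and vacuum is allowed. The reason is that a power of the density inherits the Besov regularity of the velocity. We show this by means of a localized and weighted form of the Div-Curl lemma.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the energy balance for weak solutions of the barotropic Euler system
\begin{equation}\label{E}
\begin{cases}
\pa_t\rho+\Div(\rho u)=0,\\
\pa_t(\rho u)+\Div(\rho u\otimes u)+\na p(\rho)=0,
\end{cases}
\end{equation}
in $\Omega_T:=(0,T)\times\T^d$, $d\ge1$. The unknowns are the density $\rho$ and the velocity $u$. A \emph{weak solution} is a pair with $0\le\rho\le M$ for some constant $M$ and $u\in L^2(\Omega_T)$, which satisfies \eqref{E} in the sense of distributions. We assume that $p\in C([0,M])\cap C^2((0,M])$, that $p(0)=0$, and that for some $\gamma\ge1$ and $A\ge1$
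\begin{equation}\label{hp}
A^{-1}z^{\gamma-1}\le p'(z)\le Az^{\gamma-1},\qquad |p''(z)|\le Az^{\gamma-2},\qquad 0<z\le M.
\end{equation}
This includes the isentropic and isothermal laws. If $\rho$ is bounded away from zero, it includes every $C^2$ law with $p'>0$, since $p$ can be shifted by a constant and modified below the range of $\rho$. Set
\[
P(z):=z\int_M^z\frac{p(s)}{s^2}\,ds,\qquad E(\rho,u):=\frac12\rho|u|^2+P(\rho).
\]
For $u\in L^3(\Omega_T)$ the \emph{energy defect} is the distribution
\[
\mathcal D:=\pa_tE(\rho,u)+\Div\big((E(\rho,u)+p(\rho))u\big).
\]
It vanishes for smooth solutions, and it does not vanish across a shock.

For incompressible fluids, Onsager \cite{Ons} predicted that energy is conserved if the velocity has more than one third of a derivative. This was proved in \cite{Eyi,CET}, in local form in \cite{DR}, and in the critical class $L^3_tB^{1/3}_{3,c_0}$ in \cite{CCFS}. The exponent is optimal by \cite{Ise}. In these theorems the regularity hypothesis concerns only the velocity.

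The compressible theory has had a different form. Feireisl, Gwiazda, \'Swierczewska-Gwiazda and Wiedemann \cite{FGSW} proved that $\mathcal D=0$ if the density is bounded, $p$ is $C^2$ on its range, and
\begin{equation}\label{old}
u\in B^\alpha_{3,\infty}(\Omega_T),\qquad \rho,\ \rho u\in B^\beta_{3,\infty}(\Omega_T),\qquad \min\{2\alpha+\beta,\ \alpha+2\beta\}>1 .
\end{equation}
Drivas and Eyink \cite{DE} treated the full Euler system, and general systems of conservation laws were studied in \cite{GMS,BGSTW}. Other sufficient conditions are given in \cite{CY,NNT}. All of these results impose some regularity on the density. The condition $p\in C^2$ also excludes vacuum in the physical range $1<\gamma<2$. Akramov, D\k{e}biec, Skipper and Wiedemann \cite{ADSW} allowed vacuum in that range under one of four additional hypotheses: $\Div u$ is a measure, $1/\rho$ has extra integrability near vacuum, $\rho$ is quasi-nearly subharmonic near vacuum, or $\rho$ and $u$ are H\"older continuous. In the opposite direction, irregular solutions of \eqref{E} are constructed by convex integration in \cite{GK,MQ}.

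Two questions have, as far as we know, remained open. Does Onsager's condition on the velocity imply by itself that energy is conserved? Can vacuum produce an energy defect when the velocity is above the Onsager threshold? We answer yes to the first question and no to the second. Write $\delta_hg(t,x):=g(t,x+h)-g(t,x)$ and
\[
U_q(\ell):=\sup_{|h|\le\ell}\|\delta_hu\|_{L^q(\Omega_T)} .
\]
Our result is the following.

\begin{theo}\label{main}
Let $p$ satisfy \eqref{hp} and let $(\rho,u)$ be a weak solution of \eqref{E}.
\begin{enumerate}
\item[(i)] Let $2\le q<\infty$ and $0<\alpha<\frac12$. Assume that $u\in L^q(\Omega_T)$ and $\sup_{\ell>0}\ell^{-\alpha}U_q(\ell)<\infty$. Then, with $\theta:=\frac1q+\frac{\gamma-1}{2}$, for every compact interval $J\subset(0,T)$ there is a constant $C_J$ such that
\[
\|\delta_h(\rho^\theta)\|_{L^q(J\times\T^d)}\le C_J|h|^\alpha\qquad\text{for all }h\in\R^d .
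\]
\item[(ii)] Assume that $u\in L^3(\Omega_T)$ and $\sup_{\ell>0}\ell^{-1/3}U_3(\ell)<\infty$. Then $\mathcal D$ is a Radon measure on $\Omega_T$. If moreover
\begin{equation}\label{co}
\liminf_{\ell\to0}\ell^{-1/3}U_3(\ell)=0,
\end{equation}
then $\mathcal D=0$. In particular $\int_{\T^d}E(\rho,u)\,dx$ is constant for a.e.\ $t\in(0,T)$.
\end{enumerate}
\end{theo}

Thus energy is conserved whenever $u\in L^3(0,T;B^{1/3}_{3,c_0})$, and in particular whenever $u\in L^3(0,T;B^\alpha_{3,\infty})$ with $\alpha>\frac13$. No regularity in time is required. Condition \eqref{co} cannot be dropped: a planar solution with a shock is bounded and of bounded variation, so $U_3(\ell)\le C\ell^{1/3}$, and yet $\mathcal D\ne0$ (see \cite{FGSW}). The strict monotonicity of $p$ cannot be dropped in (i). Indeed, if $p(a)=p(b)$ with $a\neq b$, then $u=0$ together with any measurable $\rho(x)\in\{a,b\}$ solves \eqref{E}.

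There is also a consequence for the inviscid limit. Chen and Glimm \cite{CG} obtained convergence from a Kolmogorov-type hypothesis on the spectrum of the total energy, which involves the density as well as the velocity. In \cite{DE} strong convergence is assumed. For bounded densities, a hypothesis on the velocity increments is enough.

\begin{coro}\label{cor}
Let $p$ satisfy \eqref{hp}. Let $(\rho^\nu,u^\nu)$ solve \eqref{E} with $\Div\mathbb S^\nu$ on the right-hand side of the second equation, where $\mathbb S^\nu\to0$ in $L^2(\Omega_T)$ as $\nu\to0$. Assume that for some $\alpha>0$, uniformly in $\nu$ and $h$,
\[
0\le\rho^\nu\le M,\qquad \|u^\nu\|_{L^3(\Omega_T)}\le C,\qquad\|\delta_hu^\nu\|_{L^3(\Omega_T)}\le C|h|^\alpha .
\]
Then, along a subsequence, $(\rho^\nu,\rho^\nu u^\nu)\to(\rho,\rho u)$ in $L^1(\Omega_T)$, where $(\rho,u)$ is a weak solution of \eqref{E}. If $\alpha>\frac13$, this solution has $\mathcal D=0$. If in addition
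\[
\frac{d}{dt}\int_{\T^d}E(\rho^\nu,u^\nu)\,dx+e^\nu(t)\le0
\]
in distributions, with $0\le e^\nu\in L^1(0,T)$, then $\int_Je^\nu dt\to0$ for every compact $J\subset(0,T)$.
\end{coro}

For the Navier--Stokes equations with viscosity $\nu$ and uniformly bounded initial energy, $e^\nu$ is the viscous dissipation, and the energy inequality gives $\|\mathbb S^\nu\|_{L^2}\le C\sqrt\nu$.

The argument starts from an idea of Caffarelli, Gualdani and Zamponi \cite{CGZ}. They consider a continuity equation coupled to a potential that solves a nonlocal evolution equation, whose source is a monotone function of the density. They apply the Div-Curl lemma of Murat and Tartar to the space-time mass flux and the space-time gradient of the potential. Monotonicity then gives strong convergence of the density, with no estimate on its derivatives. A related mechanism underlies the effective viscous flux of Lions \cite{Lio}.

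System \eqref{E} has the same structure. The potential $\pi:=\Delta^{-1}\Div(\rho u)$ satisfies, up to a function of time,
\[
\pa_t\pi=-p(\rho)-\Delta^{-1}\Div\Div(\rho u\otimes u).
\]
Pairing $(\rho,\rho u)$ with $(\pa_t\pi,\na\pi)$ at scales below $\ell$ gives, formally,
\begin{equation}\label{formal}
\II\delta_hp(\rho)\,\delta_h\rho\,dxdt\ \lesssim\ \II|\delta_hu|^2\,dxdt+\ell,\qquad |h|\sim\ell .
\end{equation}
So the density cannot oscillate unless the velocity does. Quantitative versions of the Div-Curl lemma were used in this spirit for scalar conservation laws by Golse and Perthame \cite{GP}.

The main obstacle is that \eqref{formal} is quadratic, while the energy flux is cubic. Away from vacuum, interpolating \eqref{formal} with the bound $\rho\le M$ would only reach the exponent $3/7$, and near vacuum it loses more. We therefore carry out the pairing on each ball of radius $\ell$, in a frame that moves with the center of mass of the fluid at a larger scale $L\ell$. We then multiply the resulting identity by a power of the local oscillation of the density. This weight is differentiable along the flow, thanks to the continuity equation. The acceleration of the frame produces an error of relative size $L^{-1/2}$, which is absorbed by an iteration over scales because $\frac13<\frac12$. All averages of the velocity are weighted by the density, as in \cite{Alu,LS,DE}, and the kernel has an algebraic tail. This makes every estimate uniform near vacuum.

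We keep the upper bound on the density that is assumed in \cite{FGSW,ADSW}, and we do not consider boundaries. The restriction $\alpha<\frac12$ in (i) comes from the acceleration term and plays no role in (ii). Our theorem does not contain the cases of \eqref{old} in which $\alpha\le\frac13$ and the density is more regular than the velocity. It also does not extend as stated to the full Euler system, where the density may jump across a contact discontinuity while the velocity is constant.

Section \ref{tech} contains three lemmas. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{proof}.

\section{Some technical lemmas}\label{tech}

Throughout, $q$, $\alpha$ and $\theta$ are as in Theorem \ref{main}(i), and $U:=U_q$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$, and convolutions act in $x$. For a kernel $k$ we set $k^\lambda:=\lambda^{-d}k(\cdot/\lambda)$. We write $m:=\rho u$ and $c(z):=z^{(\gamma-1)/2}$.

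Fix $\zeta_0\in C_c^\infty(0,T)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $J$, and let $\zeta:=\zeta_0^q$. Then $|\zeta'|\le C\zeta^{1-1/q}$. Define
\[
\|g\|_\zeta:=\Big(\II\zeta|g|^q\,dxdt\Big)^{1/q},\qquad S(\ell):=\sup_{|h|\le\ell}\|\delta_h(\rho^\theta)\|_\zeta .
\]
By the triangle inequality,
\begin{equation}\label{sub}
S(k\ell)\le(k+1)S(\ell),\qquad U(k\ell)\le(k+1)U(\ell)\qquad\text{for all }k>0 .
\end{equation}
The constant $C$ may depend on $d,q,\alpha,\gamma,A,M,T,\zeta$ and on the norms of $u$ in the hypotheses. It never depends on the parameters $\lambda,\ell,\eps,L$ used below. We write $a\approx b$ if $C^{-1}a\le b\le Ca$.

\begin{lemma}\label{elem}
For $a,b\in[0,M]$ let $\mu:=\max\{a,b\}$ and $\Theta:=\mu^{(\gamma-3)/2}|a-b|$, with $\Theta:=0$ if $\mu=0$. Then
\begin{gather}
|a^\theta-b^\theta|^q\approx\mu\Theta^q,\qquad |c(a)-c(b)|\le C\Theta,\label{el1}\\
|p(a)-p(b)|\le C\mu\big(c(b)\Theta+\Theta^2\big),\qquad |p(a)-p(b)-p'(b)(a-b)|\le C\mu\Theta^2,\label{el2}
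\end{gather}
where $b>0$ in the last inequality. Moreover, for every probability density $k$ on $\R^d$, every measurable $\rho:\R^d\to[0,M]$ and every $b\in[0,M]$,
\begin{equation}\label{jensen}
\Big|\Big(\int k\rho\,dx\Big)^\theta-b^\theta\Big|^q\le C\int k\,|\rho^\theta-b^\theta|^q\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For every $\kappa>0$ we have $|a^\kappa-b^\kappa|\approx\mu^{\kappa-1}|a-b|$, with constants depending on $\kappa$. This gives \eqref{el1}. By \eqref{hp}, $|p(a)-p(b)|\le A\mu\,c(\mu)\Theta$, and $c(\mu)\le c(b)+C\Theta$. The second inequality in \eqref{el2} follows from Taylor's formula if $\min\{a,b\}\ge\mu/2$. Otherwise its left-hand side is at most $C\mu^\gamma$, and $\mu^\gamma\le4\mu\Theta^2$.

To prove \eqref{jensen}, let $\Phi(s):=s^q(b+s)^{q(\theta-1)}$, so that $|a^\theta-b^\theta|^q\approx\Phi(|a-b|)$. Since $q\theta\ge1$, the function $\Phi(s)/s$ is nondecreasing. Hence $\Psi(s):=\int_0^s\Phi(s')\,ds'/s'$ is convex and nondecreasing. It satisfies $\Phi(s/2)\le\Psi(s)\le\Phi(s)$, so $\Psi\approx\Phi$ uniformly in $b$. Now apply Jensen's inequality to the convex function $a\mapsto\Psi(|a-b|)$.
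\end{proof}

Let $\omega$ be the probability density on $\R^d$ proportional to $(1+|x|^2)^{-(d+q+1)/2}$, and let $\one$ be the uniform probability density on the unit ball $B$. Then
\begin{equation}\label{ker}
\lambda|\na\omega^\lambda|\le C\omega^\lambda,\qquad
\omega^\lambda(\cdot+h)\approx\omega^\lambda\ \text{ if }|h|\le\lambda,\qquad
\one^\lambda*\omega^{\lambda'}\le C\omega^\lambda\ \text{ if }\lambda'\le\lambda .
\end{equation}
For the last inequality, bound the convolution by $C\lambda^{-d}$ when $|x|\le2\lambda$, and by $C\omega^{\lambda'}(x)\le C\omega^\lambda(x)$ when $|x|>2\lambda$.

We write $g_\lambda:=\omega^\lambda*g$. Mass is conserved, and we may assume that it is positive, since otherwise there is nothing to prove. Then $\rho_\lambda$ is bounded below by a positive constant for each $\lambda$. By \eqref{E}, the functions $\rho_\lambda$ and $m_\lambda$ belong to $W^{1,1}(0,T;C^k(\T^d))$ for every $k$. This justifies all the computations below. Define
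\[
\tilde u_\lambda:=\frac{m_\lambda}{\rho_\lambda},\qquad G_\lambda:=p(\rho)_\lambda-p(\rho_\lambda),
\]
and define $f_\lambda,\sigma_\lambda\ge0$ by
\begin{align*}
\rho_\lambda(x)f_\lambda(x)^2&=\int_{\R^d}\omega^\lambda(x-y)\rho(y)|u(y)-\tilde u_\lambda(x)|^2dy,\\
\rho_\lambda(x)\sigma_\lambda(x)^q&=\int_{\R^d}\omega^\lambda(x-y)|\rho(y)^\theta-\rho_\lambda(x)^\theta|^qdy .
\end{align*}

\begin{lemma}\label{aver}
For every $\lambda>0$,
\begin{gather}
\lambda|\na\tilde u_\lambda|\le Cf_\lambda,\qquad |G_\lambda|\le C\rho_\lambda\sigma_\lambda^2,\label{av1}\\
\lambda|\pa_t\tilde u_\lambda+\tilde u_\lambda\cdot\na\tilde u_\lambda|\le C\big(c(\rho_\lambda)\sigma_\lambda+\sigma_\lambda^2+f_\lambda^2\big),\label{av2}\\
\sigma_\lambda(x')\le C\sigma_\lambda(x)\qquad\text{if }|x-x'|\le\lambda,\label{av3}\\
\|\rho_\lambda^{1/q}f_\lambda\|_\zeta\le CU(\lambda),\qquad\|\rho_\lambda^{1/q}\sigma_\lambda\|_\zeta\le CS(\lambda).\label{av4}
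\end{gather}
Moreover, if $k$ is a probability density with $k\le C\omega^\lambda$, then
\begin{equation}\label{av5}
\|\rho^\theta-(k*\rho)^\theta\|_\zeta\le CS(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$ and let $v(y):=u(y)-\tilde u_\lambda(x)$. Differentiating $\tilde u_\lambda=m_\lambda/\rho_\lambda$ and using \eqref{E}, we find
\begin{align*}
\rho_\lambda\na\tilde u_\lambda&=\int\rho\,v\otimes\na\omega^\lambda(x-y)\,dy,\\
\rho_\lambda(\pa_t\tilde u_\lambda+\tilde u_\lambda\cdot\na\tilde u_\lambda)&=-\int\big(v\cdot\na\omega^\lambda(x-y)\big)\rho v\,dy-\int\na\omega^\lambda(x-y)\big(p(\rho(y))-p(\rho_\lambda(x))\big)dy .
\end{align*}
Take $a=\rho(y)$ and $b=\rho_\lambda(x)$ in Lemma \ref{elem}. Since $\int\omega^\lambda(x-y)\mu\,dy\le2\rho_\lambda(x)$, H\"older's inequality and \eqref{el1} give
\[
\int\omega^\lambda(x-y)\,\mu\Theta^j\,dy\le C\rho_\lambda\sigma_\lambda^j,\qquad j=1,2 .
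\]
Also $G_\lambda(x)=\int\omega^\lambda(x-y)\big(p(a)-p(b)-p'(b)(a-b)\big)dy$. Hence \eqref{av1} and \eqref{av2} follow from \eqref{el2} and \eqref{ker}.

By \eqref{jensen}, for every $b\in[0,M]$,
\begin{equation}\label{anyb}
\rho_\lambda(x)\sigma_\lambda(x)^q\le C\int\omega^\lambda(x-y)|\rho(y)^\theta-b^\theta|^qdy .
\end{equation}
Using this at the point $x'$ with $b=\rho_\lambda(x)$, together with \eqref{ker}, we obtain \eqref{av3}.

By \eqref{sub} and the decay of $\omega$, we have $\int\omega^\lambda(h)S(|h|)^qdh\le CS(\lambda)^q$, and likewise for $U$. The choice $b=\rho(x)$ in \eqref{anyb} and in \eqref{jensen} therefore gives the second bound in \eqref{av4} and the bound \eqref{av5}. Finally, $\tilde u_\lambda(x)$ minimizes $\int\omega^\lambda(x-y)\rho(y)|u(y)-\bar u|^2dy$ over $\bar u\in\R^d$. By H\"older's inequality,
\[
\rho_\lambda f_\lambda^q(x)\le\int\omega^\lambda(x-y)\rho(y)|u(y)-u(x)|^qdy,
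\]
and the first bound in \eqref{av4} follows from $\rho\le M$.
\end{proof}

The last lemma provides the local pairing. It rests on the usual proof of the Poincar\'e inequality in a convex set. Let $\av\cdot$ denote the average over $B$, and set
\[
\Cov(g,\pi):=\av{g\pi}-\av g\av\pi=\frac1{2|B|^2}\int_B\int_B(g(\xi)-g(\xi'))(\pi(\xi)-\pi(\xi'))\,d\xi d\xi' .
\]
For a function $g$ and a vector field $n$, both continuous on $\overline B$, define
\[
\mathcal B(g,n):=\frac1{2|B|^2}\int_B\int_B(g(\xi)-g(\xi'))\int_0^1n(s\xi+(1-s)\xi')\cdot(\xi-\xi')\,ds\,d\xi d\xi' .
\]

\begin{lemma}\label{pair}
For $\pi\in C^1(\overline B)$ we have $\mathcal B(g,\na\pi)=\Cov(g,\pi)$. Furthermore
\begin{equation}\label{B}
|\mathcal B(g,n)|\le2\av{|g-\tfrac12|}\sup|n|,\qquad|\mathcal B(g,n)|\le2^{d+1}\sup|g|\,\av{|n|}.
\end{equation}
If $\phi\ge0$ and $\av\phi=1$, and if
\[
g=\frac{\phi}{1+\phi},\qquad \eta=\Big\langle\frac{(\phi-1)^2}{1+\phi}\Big\rangle^{1/2},
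\]
then
\begin{equation}\label{eta}
\eta\le\sqrt2,\qquad 2\av{|g-\tfrac12|}\le\av{|\phi-1|}\le\sqrt2\,\eta,\qquad\Cov(g,\phi^\gamma)\ge\frac{\eta^2}4 .
\end{equation}
\end{lemma}

\begin{proof}
The identity and the first bound in \eqref{B} are immediate. For the second, one of $s$ and $1-s$ is at least $\frac12$. A change of variables in $\xi$ or in $\xi'$ then shows that the double average of $|n(s\xi+(1-s)\xi')|$ is at most $2^d\av{|n|}$.

The first two claims in \eqref{eta} follow from $\av{1+\phi}=2$ and the Cauchy--Schwarz inequality. For the third, note that
\[
g-\frac12=\frac{\phi-1}{2(1+\phi)}=\frac{\phi-1}4-\frac{(\phi-1)^2}{4(1+\phi)},
\]
so that $\av g=\frac12-\frac14\eta^2$. Since $(\phi^\gamma-1)(\phi-1)\ge(\phi-1)^2$,
\[
\Cov(g,\phi^\gamma)\ge\av{\phi^\gamma(g-\tfrac12)}=\av{(\phi^\gamma-1)(g-\tfrac12)}-\frac{\eta^2}4\ge\frac{\eta^2}2-\frac{\eta^2}4 .\qedhere
\]
\end{proof}

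\section{Proof of the main theorem}\label{proof}

The proof has five steps. A global Div-Curl identity first shows that $S(\ell)$ decays at some positive rate. We then localize the identity, integrate it against a weight, and improve the rate to $\ell^\alpha$ by an iteration over scales. This proves (i). Part (ii) follows by letting the averaging scale $\lambda$ tend to zero. Corollary \ref{cor} is proved in a final subsection.

\subsection{The global Div-Curl identity}\label{s1}

In this step we allow a term $\Div\mathbb S$, with $\mathbb S\in L^2(\Omega_T)$, on the right-hand side of the momentum equation. Let $\chi\in C_c^\infty(B)$ be a radial probability density. For $0<\lambda<\ell\le1$ let $N$ be a smooth radial solution of $\Delta N=\chi^\lambda-\chi^\ell$ in $\R^d$. Explicitly,
\[
\na N(h)=\frac{h}{|\pa B|\,|h|^d}\int_{\{|y|<|h|\}}(\chi^\lambda-\chi^\ell)\,dy .
\]
Thus $\na N$ is supported in $\{|h|\le\ell\}$, with $|\na N|\le C|h|^{1-d}$ and $|\na^2N|\le C|h|^{-d}$. By Plancherel's theorem, convolution with $\na^2N$ is bounded on $L^2(\T^d)$, uniformly in $\lambda$ and $\ell$.

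The potential $\pi:=\sum_i\pa_iN*m_i$ satisfies
\[
\pa_t\pi=-(\chi^\lambda-\chi^\ell)*p(\rho)-\sum_{i,j}\pa_{ij}N*(\rho u_iu_j-\mathbb S_{ij}).
\]
Since $(\rho,m)$ is divergence free in $(t,x)$,
\[
\II\zeta\,(\rho,m)\cdot(\pa_t\pi,\na\pi)\,dxdt=-\II\zeta'\rho\pi\,dxdt .
\]
We insert the equation for $\pi$ and symmetrize, using that $\na^2N$ is even. This gives
\begin{align*}
\II\zeta\rho\,(\chi^\lambda-\chi^\ell)*p(\rho)\,dxdt={}&\II\Big(\zeta'\rho\pi+\zeta\,\mathbb S:(\na^2N*\rho)\Big)dxdt\\
&-\frac12\II\zeta\int_{\R^d}\rho(x)\rho(x+h)\,\na^2N(h):\delta_hu\otimes\delta_hu\,dh\,dxdt .
\end{align*}
The right-hand side is at most
\[
C\ell+C\|\mathbb S\|_{L^2}+C\int_{\{|h|\le\ell\}}|h|^{2\alpha-d}dh\le C\ell^{2\alpha}+C\|\mathbb S\|_{L^2}.
\]
As $\lambda\to0$, the left-hand side tends to $\frac12\II\zeta\int\chi^\ell(h)\,\delta_h\rho\,\delta_hp(\rho)\,dh\,dxdt$. By \eqref{hp} we have $\delta_h\rho\,\delta_hp(\rho)\ge(A\gamma)^{-1}|\delta_h\rho|^{\gamma+1}$. Hence
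\begin{equation}\label{first}
\II\zeta\int_{\R^d}\chi^\ell(h)|\delta_h\rho|^{\gamma+1}dh\,dxdt\le C\ell^{2\alpha}+C\|\mathbb S\|_{L^2}.
\end{equation}

From now on $\mathbb S=0$, except in Section \ref{s6}. For $|h|\le1$ we split $\rho=(\rho-\chi^\ell*\rho)+\chi^\ell*\rho$ with $\ell=|h|^{1/2}$. By \eqref{first} and the bound $|\na\chi^\ell*\rho|\le C/\ell$,
\[
\II\zeta|\delta_h\rho|\,dxdt\le C\ell^{2\alpha/(\gamma+1)}+C\frac{|h|}\ell\le C|h|^{\alpha/(\gamma+1)} .
\]
Since $\rho\le M$ and $q\min\{\theta,1\}\ge1$, we have $|\delta_h(\rho^\theta)|^q\le C|\delta_h\rho|$. Therefore
\begin{equation}\label{rate}
S(\ell)\le C\ell^\beta\quad\text{for all }\ell>0,\qquad\beta:=\frac{\alpha}{q(\gamma+1)} .
\end{equation}

\subsection{The local Div-Curl identity}\label{s2}

Fix $\ell>0$ and $0<\eps\le1\le L$. We denote by $K$ any constant that may depend on $\eps$ and $L$, but not on $\ell$. At the large scale $L\ell$ we set
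\[
R:=\rho_{L\ell},\qquad\bar u:=\tilde u_{L\ell},\qquad f:=f_{L\ell},\qquad\sigma:=\sigma_{L\ell},\qquad D:=\pa_t+\bar u\cdot\na_x .
\]
At the small scale $\eps\ell$ we define, for $\xi\in\overline B$,
\begin{gather*}
\varrho(t,x,\xi):=\rho_{\eps\ell}(t,x+\ell\xi),\qquad \Pi(t,x,\xi):=p(\rho)_{\eps\ell}(t,x+\ell\xi),\\
n(t,x,\xi):=m_{\eps\ell}(t,x+\ell\xi)-\varrho(t,x,\xi)\,\bar u(t,x).
\end{gather*}
The operator $D$ acts at fixed $\xi$, while $\av\cdot$, $\Cov$ and $\mathcal B$ act in $\xi$. With $v(y):=u(y)-\bar u(x)$, system \eqref{E} yields
\begin{equation}\label{frame}
\ell D\varrho+\Div_\xi n=0,\qquad\ell Dn+\na_\xi\Pi=-F-\ell\varrho\,D\bar u,
\end{equation}
where
\[
n=\int\omega^{\eps\ell}(x+\ell\xi-y)\,\rho v\,dy,\qquad F:=\ell\int\big(v\cdot\na\omega^{\eps\ell}(x+\ell\xi-y)\big)\rho v\,dy .
\]
Because $\omega$ has an algebraic tail, the ratio $\omega^{\eps\ell}(x+\ell\xi-y)/\omega^{L\ell}(x-y)$ lies between $K^{-1}$ and $K$. Let $r:=\av\varrho$. Then
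\begin{equation}\label{crude}
K^{-1}r\le\varrho,\ R\le Kr,\qquad|n|+|\Div_\xi n|\le Krf,\qquad|F|\le Krf^2 .
\end{equation}

Put $\phi:=\varrho/r$, let $g$ and $\eta$ be as in Lemma \ref{pair}, and define
\[
w:=c(r)\,\eta,\qquad I:=\ell\,\mathcal B(g,n).
\]
The function $w$ measures the oscillation of the density on the ball of center $x$ and radius $\ell$, in units of velocity. By \eqref{frame} and \eqref{crude} we have $\ell|Dr|\le Krf$ and $\ell|D\phi|\le Kf$. The derivative of $(\phi-1)^2/(1+\phi)$ with respect to $\phi$ is bounded in modulus by $3|\phi-1|$. Together with \eqref{B} and \eqref{eta}, this gives
\begin{equation}\label{Dw}
\ell|Dg|\le Kf,\qquad\ell|D(w^2)|\le Kc(r)^2\eta f,\qquad|I|\le K\ell\,r\eta f .
\end{equation}
Applying $\mathcal B(g,\cdot)$ to the second equation in \eqref{frame}, we obtain the local identity
\begin{equation}\label{local}
\Cov(g,\Pi)=-DI+\ell\,\mathcal B(Dg,n)-\mathcal B(g,F)-\ell\,\mathcal B(g,\varrho\,D\bar u).
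\end{equation}

We first bound the left-hand side from below. We have $\Pi=p(\varrho)+G_{\eps\ell}(x+\ell\xi)$, and $g$ is an increasing function of $\varrho$. By \eqref{hp}, the two-point formula for $\Cov$ and \eqref{eta},
\[
\Cov(g,p(\varrho))\ge\frac{r^\gamma}{A\gamma}\Cov(g,\phi^\gamma)\ge\frac{r^\gamma\eta^2}{4A\gamma}=\frac{rw^2}{4A\gamma}.
\]
Define $s\ge0$ by $rs^q=\av{\varrho\,\sigma_{\eps\ell}(x+\ell\xi)^q}$. Since $0\le g\le1$, \eqref{av1} and H\"older's inequality give
\[
|\Cov(g,G_{\eps\ell}(x+\ell\,\cdot))|\le C\av{\varrho\,\sigma_{\eps\ell}(x+\ell\xi)^2}\le Crs^2 .
\]

On the right-hand side of \eqref{local}, the second and third terms are bounded by $Krf^2$, by \eqref{B}, \eqref{crude} and \eqref{Dw}. In the last term the constant must not depend on $\eps$ or $L$. We write $\varrho=r+r(\phi-1)$ and use one inequality in \eqref{B} for each part. With \eqref{eta} and \eqref{av2} we get
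\[
\ell\,|\mathcal B(g,\varrho\,D\bar u)|\le C\ell\,r\eta\,|D\bar u|\le\frac CL\,r\eta\,\big(c(R)\sigma+\sigma^2+f^2\big).
\]
Let $e:=\sigma+|c(R)-c(r)|$, so that $\eta\,c(R)\le w+\sqrt2\,e$. Collecting these bounds, we arrive at the pointwise inequality
\begin{equation}\label{point}
\frac{rw^2}{4A\gamma}\le-DI+Crs^2+\frac CL\,r\,(w+e)\,e+Krf^2 .
\end{equation}

\subsection{The weighted estimate}\label{s3}

Let $\|g\|_*:=\|r^{1/q}g\|_\zeta$ and
\[
X(\ell):=\|w\|_*=\|r^\theta\eta\|_\zeta .
\]
This quantity is finite, because $r$ and $\eta$ are bounded. We claim that
\begin{equation}\label{norms}
\|s\|_*\le CS(\eps\ell),\qquad\|e\|_*\le CS(L\ell),\qquad\|f\|_*\le KU(\ell).
\end{equation}
The first bound follows from Fubini's theorem and \eqref{av4}. The third follows from \eqref{crude}, \eqref{av4} and \eqref{sub}.

For the second, note that $r=\one^\ell*\omega^{\eps\ell}*\rho$. By \eqref{ker}, the kernel $\one^\ell*\omega^{\eps\ell}$ is at most $C\omega^\ell$, and consequently $\one^{L\ell}*r\le CR$. Using \eqref{av3},
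\[
\int_{\T^d}r\sigma^qdx\le C\int_{\T^d}r\,(\one^{L\ell}*\sigma^q)\,dx=C\int_{\T^d}(\one^{L\ell}*r)\,\sigma^qdx\le C\int_{\T^d}R\sigma^qdx .
\]
Hence $\|\sigma\|_*\le CS(L\ell)$ by \eqref{av4}. Next, \eqref{av5} gives
\begin{equation}\label{rtheta}
\|\rho^\theta-r^\theta\|_\zeta\le CS(\ell),\qquad\|\rho^\theta-R^\theta\|_\zeta\le CS(L\ell).
\end{equation}
Since $r|c(R)-c(r)|^q\le C|R^\theta-r^\theta|^q$ by \eqref{el1}, the proof of \eqref{norms} is complete.

Now multiply \eqref{point} by $\zeta W$, where $W:=(w^2+\delta)^{(q-2)/2}$ and $\delta>0$, and integrate over $\Omega_T$. An integration by parts gives
\[
-\II\zeta W\,DI\,dxdt=\II I\,\big(\zeta'W+\zeta DW+\zeta W\Div\bar u\big)\,dxdt .
\]
By \eqref{Dw} and \eqref{av1},
\[
|I\,DW|\le K\,\frac{c(r)^2\eta^2}{w^2+\delta}\,rWf^2\le KrWf^2,\qquad|IW\Div\bar u|\le KrWf^2,
\]
and $|\zeta'IW|\le K\ell\,\zeta^{1-1/q}rWf$. We let $\delta\to0$ by dominated convergence and apply H\"older's inequality. With $X=X(\ell)$ this yields
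\[
X^q\le X^{q-2}\Big(C\|s\|_*^2+\frac CL\big(X+\|e\|_*\big)\|e\|_*+K\|f\|_*^2+K\ell\|f\|_*\Big).
\]
By Young's inequality and \eqref{norms},
\begin{equation}\label{X}
X(\ell)\le CS(\eps\ell)+CL^{-1/2}S(L\ell)+K\big(U(\ell)+\ell\big).
\end{equation}

\subsection{The iteration over scales}\label{s4}

We now recover $S$ from $X$, by a chaining argument in the style of the local oscillation estimates of Str\"omberg \cite{Str}. Keeping $\eps$ fixed, we display the dependence on $\ell$ by setting
\[
a^{(\ell)}:=r^\theta,\qquad b^{(\ell)}:=r^\theta\eta+\one^\ell*|\rho^\theta-(\rho_{\eps\ell})^\theta| .
\]
By \eqref{av5},
\begin{equation}\label{b}
\|b^{(\ell)}\|_\zeta\le X(\ell)+CS(\eps\ell).
\end{equation}
By \eqref{eta} and Chebyshev's inequality, $|\phi-1|\le C\eta$ outside a subset of $B$ of relative measure at most $2^{-d-3}$. Since $\eta\le\sqrt2$, we also have $|\phi^\theta-1|\le C\eta$ there. Applying Chebyshev's inequality to $|\rho^\theta-(\rho_{\eps\ell})^\theta|$ as well, we find that
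\[
|\rho(y)^\theta-a^{(\ell)}(x)|\le Cb^{(\ell)}(x)
\]
for all $y$ in the ball $B_\ell(x)$, outside a set of measure at most $\frac14|B_{\ell/2}|$.

For $|h|\le\ell/2$, the ball $B_{\ell/2}(x)$ lies in both $B_\ell(x)$ and $B_\ell(x+h)$, and two exceptional sets cannot cover it. Therefore
\[
|a^{(\ell)}-a^{(\ell/2)}|\le C\big(b^{(\ell)}+b^{(\ell/2)}\big),\qquad|\delta_ha^{(\ell)}(x)|\le C\big(b^{(\ell)}(x)+b^{(\ell)}(x+h)\big).
\]
By \eqref{rtheta} and \eqref{rate}, $\|a^{(\ell)}-\rho^\theta\|_\zeta\to0$ as $\ell\to0$. Summing the telescopic series and using \eqref{sub}, we get
\[
S(\ell)\le3S(\ell/2)\le C\sum_{j\ge0}\|b^{(2^{-j}\ell)}\|_\zeta .
\]
With \eqref{b}, \eqref{X} and the hypothesis $U(\ell)\le C\ell^\alpha$, this gives, for $\ell\le1$,
\begin{equation}\label{iter}
S(\ell)\le C\sum_{j\ge0}\Big(S(2^{-j}\eps\ell)+L^{-1/2}S(2^{-j}L\ell)\Big)+K\ell^\alpha .
\end{equation}

For $\kappa>0$ set
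\[
\Gamma(\ell):=\ell^\alpha+\kappa\ell^\beta,\qquad M_\kappa:=\sup_{\ell>0}\frac{S(\ell)}{\Gamma(\ell)} .
\]
By \eqref{rate}, $M_\kappa$ is finite. Since $\beta<\alpha$, we have $\Gamma(k\ell)\le k^\beta\Gamma(\ell)$ for $k\le1$ and $\Gamma(k\ell)\le k^\alpha\Gamma(\ell)$ for $k\ge1$. For $\ell\ge1$, $S(\ell)\le2\|\rho^\theta\|_\zeta\le C\Gamma(\ell)$. Hence \eqref{iter} implies
\[
M_\kappa\le C\big(\eps^\beta+L^{\alpha-1/2}\big)M_\kappa+K,
\]
where $C$ does not depend on $\eps$, $L$ or $\kappa$, and $K$ does not depend on $\kappa$. Because $\alpha<\frac12$, we can fix $\eps$ small and $L$ large so that the factor multiplying $M_\kappa$ is at most $\frac12$. Then $M_\kappa\le2K$, and letting $\kappa\to0$ gives
\begin{equation}\label{S}
S(\ell)\le2K\ell^\alpha\qquad\text{for all }\ell>0 .
\end{equation}
Since $\zeta=1$ on $J$, part (i) of Theorem \ref{main} is proved.

\subsection{The limit $\lambda\to0$}\label{s5}

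We now take $q=3$ and $\alpha=\frac13$. The averaged fields satisfy
\[
\pa_t\rho_\lambda+\Div(\rho_\lambda\tilde u_\lambda)=0,\qquad
\pa_t(\rho_\lambda\tilde u_\lambda)+\Div(\rho_\lambda\tilde u_\lambda\otimes\tilde u_\lambda)+\na p(\rho_\lambda)=-\Div\Sigma_\lambda,
\]
where
\[
\Sigma_\lambda(x):=\int\omega^\lambda(x-y)\rho(y)\,(u(y)-\tilde u_\lambda(x))\otimes(u(y)-\tilde u_\lambda(x))\,dy+G_\lambda(x)\,\mathrm{Id}.
\]
By \eqref{av1}, $|\Sigma_\lambda|\le C\rho_\lambda(f_\lambda^2+\sigma_\lambda^2)$. Let $E^{(\lambda)}:=E(\rho_\lambda,\tilde u_\lambda)$. Since $zP'(z)-P(z)=p(z)$, the usual computation gives
\begin{equation}\label{en}
\pa_tE^{(\lambda)}+\Div\Big((E^{(\lambda)}+p(\rho_\lambda))\tilde u_\lambda+\Sigma_\lambda\tilde u_\lambda\Big)=\Sigma_\lambda:\na\tilde u_\lambda .
\end{equation}

We first pass to the limit on the left-hand side. Almost everywhere, $\rho_\lambda\to\rho$ and $m_\lambda\to m$. By Jensen's inequality $\rho_\lambda|\tilde u_\lambda|^3\le(\rho|u|^3)_\lambda$, and this majorant converges to $\rho|u|^3$ almost everywhere and in $L^1(\Omega_T)$. It follows that $\rho_\lambda^{1/3}\tilde u_\lambda\to\rho^{1/3}u$ almost everywhere, including on $\{\rho=0\}$, and hence in $L^3(\Omega_T)$. The functions $z^{-1/3}P(z)$ and $z^{-1/3}p(z)$ extend continuously to $[0,M]$. So $E^{(\lambda)}$ and $(E^{(\lambda)}+p(\rho_\lambda))\tilde u_\lambda$ converge in $L^1(\Omega_T)$ to $E(\rho,u)$ and $(E(\rho,u)+p(\rho))u$. Moreover, by \eqref{av4} and \eqref{S},
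\[
\II\zeta|\Sigma_\lambda||\tilde u_\lambda|\,dxdt\le C\big(U(\lambda)^2+S(\lambda)^2\big)\to0 .
\]

For the right-hand side of \eqref{en}, we use \eqref{av1}, \eqref{av4}, H\"older's inequality and \eqref{S}:
\[
\II\zeta|\Sigma_\lambda:\na\tilde u_\lambda|\,dxdt\le\frac C\lambda\big(U(\lambda)^2+S(\lambda)^2\big)U(\lambda)\le C\lambda^{-1/3}U(\lambda).
\]
Thus, for every $\varphi\in C_c^\infty(\Omega_T)$ supported in $J\times\T^d$,
\[
|\mathcal D(\varphi)|\le C\|\varphi\|_{L^\infty}\liminf_{\lambda\to0}\lambda^{-1/3}U_3(\lambda).
\]
Since $J$ is arbitrary, $\mathcal D$ is a Radon measure, and it vanishes under \eqref{co}. Test functions that depend only on $t$ show that the total energy is then constant. This proves part (ii) of Theorem \ref{main}. \qed

\subsection{The limit $\nu\to0$}\label{s6}

We prove Corollary \ref{cor}. We may assume that $\alpha<\frac12$, and we take $q=3$. Estimate \eqref{first} holds for $(\rho^\nu,u^\nu)$ with a constant independent of $\nu$. Let $m^\nu:=\rho^\nu u^\nu$. Since $|\delta_hm^\nu|\le M|\delta_hu^\nu|+|u^\nu||\delta_h\rho^\nu|$ and $\gamma+1\ge2$, we obtain
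\[
\lim_{\ell\to0}\limsup_{\nu\to0}\II\zeta\big(|\rho^\nu-\chi^\ell*\rho^\nu|+|m^\nu-\chi^\ell*m^\nu|\big)\,dxdt=0 .
\]
For fixed $\ell$, the equations bound $\chi^\ell*\rho^\nu$ and $\chi^\ell*m^\nu$ in $W^{1,3/2}(0,T;C^1(\T^d))$, so these families are relatively compact in $C(\overline{\Omega_T})$. The interval $J$ is arbitrary, and $\rho^\nu$, $m^\nu$ are bounded in $L^3(\Omega_T)$. Hence, along a subsequence, $\rho^\nu\to\rho$ and $m^\nu\to m$ in $L^1(\Omega_T)$ and almost everywhere, and $u^\nu\rightharpoonup u$ weakly in $L^3(\Omega_T)$. Then $m=\rho u$ and $\|\delta_hu\|_{L^3}\le C|h|^\alpha$.

On $\{\rho>0\}$ we have $u^\nu\to u$ almost everywhere, and therefore in $L^2$. On $\{\rho=0\}$, the integral of $\rho^\nu|u^\nu|^2$ is at most $C\|\rho^\nu\|_{L^3(\{\rho=0\})}$, which tends to zero. So $\rho^\nu u^\nu\otimes u^\nu\to\rho u\otimes u$ and $E(\rho^\nu,u^\nu)\to E(\rho,u)$ in $L^1(\Omega_T)$, and $(\rho,u)$ solves \eqref{E}.

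If $\alpha>\frac13$, then $\mathcal D=0$ by Theorem \ref{main}(ii). The energy inequality then gives
\[
0\le\int_Je^\nu dt\le\II\zeta'E(\rho^\nu,u^\nu)\,dxdt\to\II\zeta'E(\rho,u)\,dxdt=0 .
\]
Every subsequence has a further subsequence with this property, so $\int_Je^\nu dt\to0$ along the whole family. \qed

\end{document}
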